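\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ar}{ar}

\begin{document}

\title{\bf\Large Multiplicity of positive periodic solutions for superlinear
equations with an arbitrary indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation
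\[
u''+cu'+\bigl(a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0,
\]
with $c\in\R$, $a(t)$ periodic and $g(u)$ superlinear. Feltrin and Zanolin found
$2^{m}-1$ positive periodic solutions, for $\mu$ large, when a period of $a(t)$
splits into $m$ intervals of positivity and $m$ intervals of negativity. We remove
this structural condition. For a class of nonlinearities containing $u^{p}$, $p>1$,
the conclusion holds for every integrable weight with at least $2m$ changes of sign,
even if it has constant sign on no interval. For a generic weight there are
infinitely many solutions. When $g$ is merely continuous, it is enough that the
weight has at least $m$ positive humps. In both cases we obtain the optimal bound on
$g(u)/u$ at zero. A priori bounds fail in this generality. They are replaced by the
boundedness of each connected component of a set of solutions, which we prove by an
area argument in the phase-plane.
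\end{abstract}

\section{Introduction}\label{sec-1}

Throughout the paper $g$ is a continuous map of
$\R^{+}:=\mathopen{[}0,+\infty\mathclose{[}$ into itself with
\[
g(0)=0,\qquad g(s)>0\quad\text{for } s>0, \leqno{(g_{*})}
\]
and we write
\[
G(s):=\int_{0}^{s}g(\xi)\,d\xi,\qquad
g_{0}:=\limsup_{s\to0^{+}}\frac{g(s)}{s},\qquad
g_{\infty}:=\liminf_{s\to+\infty}\frac{g(s)}{s}.
\]
Our subject is the number of positive $T$-periodic (Carath\'eodory) solutions of
\begin{equation}\label{eq-main}
u''+cu'+a_{\mu}(t)g(u)=0,\qquad a_{\mu}:=a^{+}-\mu a^{-}.
\end{equation}
Here $c\in\R$, $\mu>0$, and $a^{\pm}:=\max\{\pm a,0\}$ are the two parts of a locally
integrable $T$-periodic function $a$.

Feltrin and Zanolin \cite[Theorem~4.1]{FZ} proved that \eqref{eq-main} has at least
$2^{m}-1$ such solutions, for $\mu$ large, under three hypotheses:
\begin{itemize}
\item a period is the union of $2m$ consecutive intervals on which $a$ is nontrivial
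and alternately non-negative and non-positive;
\item $g_{0}=0$, or $g_{0}$ is below a certain small constant;
\item $g_{\infty}$ exceeds the first Dirichlet eigenvalue of every interval of positivity.
\end{itemize}
We wish to replace the first hypothesis by the bare requirement that $a$ \emph{changes
sign at least $2m$ times} in a period, in the following sense.
\begin{itemize}
\item[$(a_{m})$] \textit{There are $t_{0}<t_{1}<\dots<t_{2m}=t_{0}+T$ such that
$a^{+}\not\equiv0$ on $[t_{2j-2},t_{2j-1}]$ and $a^{-}\not\equiv0$ on
$[t_{2j-1},t_{2j}]$, for $j=1,\dots,m$.}
\end{itemize}
For the roughest weights we shall ask the growth of $g$ to be regular.
\begin{itemize}
\item[$(g_{**})$] \textit{$g$ is locally Lipschitz continuous on $\R^{+}$, and there are
$s_{0},\Theta>0$ and $\eta>1/2$ such that $g$ is of class $\mathcal{C}^{2}$ on
$\mathopen{[}s_{0},+\infty\mathclose{[}$ and there satisfies}
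\[
\eta\le\frac{G\,g'}{g^{2}}\le\Theta,\qquad |g'|+|g''|\le\Theta g.
\]
\end{itemize}
For $g(s)=s^{p}$ the quotient equals $p/(p+1)$, so $(g_{**})$ holds exactly when $p>1$.
It also holds for $s^{p}+s^{q}$ and $s^{p}\log(1+s)$, with $p,q>1$, and for $e^{s}-1-s$.
The next statement is a special case of our main results, Theorems~\ref{th-A}
and~\ref{th-B}.

\begin{theorem}\label{th-intro}
Assume $(g_{*})$, $g_{0}=0$, $g_{\infty}=+\infty$ and $(a_{m})$. Suppose that either $g$
satisfies $(g_{**})$ or $a$ is continuous. Then there is $\mu^{*}>0$ such that, whenever
$\mu>\mu^{*}$, equation \eqref{eq-main} has at least $2^{m}-1$ positive $T$-periodic
solutions.
\end{theorem}

\begin{remark}
The other two hypotheses of \cite{FZ} are relaxed as well. At zero we only need
$g_{0}<\lambda_{*}$, where $\lambda_{*}$ is the least of the first Dirichlet eigenvalues
of the positive humps. In \cite[Remark~4.5]{FZ} the best constant is expected to lie
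strictly below this number. It is in fact equal to it, since for $g_{0}=\lambda_{*}$ there
may be no positive solution at all (Proposition~\ref{prop-sharp}). At infinity,
Theorem~\ref{th-B} compares $g_{\infty}$ only with the eigenvalues of the humps that are
counted.
$\hfill\lhd$
\end{remark}

Here are two examples, with $T=1$. If $a(t)=t(1-t)\sin(1/t)$ on $\mathopen{]}0,1]$ and
$g(s)=s\log(1+s)$, the number of positive periodic solutions tends to infinity with $\mu$.
Next, let $a=-1$ on a periodically repeated Cantor set of positive measure and $a=1$
elsewhere. Then
\begin{equation}\label{eq-power}
u''+cu'+a_{\mu}(t)u^{p}=0,\qquad p>1,
\end{equation}
has an \emph{unbounded sequence} of positive periodic solutions for each fixed large $\mu$.
The same is true for a residual set of weights in $L^{1}$ (Theorem~\ref{th-infinite}). We
also show that, for every sign-changing integrable weight and every $c$, equation
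\eqref{eq-power} has a positive $T$-periodic solution if and only if
$\int_{0}^{T}a_{\mu}<0$ (Theorem~\ref{th-mean}).

\medskip

The second example shows that the a priori bound on which \cite{FZ} rests is false in our
setting. Nor can one always perturb from $\mu=+\infty$, because for a weight without humps
the limit problem has only the zero solution. Our substitute is
Proposition~\ref{prop-comp}, the main new tool of the paper. On an interval whose endpoints
are Lebesgue points of positivity of the weight, the non-negative solutions may form an
unbounded set, but this set splits into compact and relatively open pieces. The reason is
that, along a path of solutions, the action varies by the difference of two areas swept in
the phase-plane. The action is comparable with $\int u'^{2}$. For suitable paths the areas
are controlled by winding numbers, which are at most of order $(\int u'^{2})^{1/2}$.
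The degree can then be computed on the compact pieces. The action is used only on bounded
intervals, so the term $cu'$, which makes the periodic problem non-variational, causes no
difficulty.

Several ingredients are borrowed. The inclusion--exclusion count of degrees comes from
\cite{FZjde,FZ}. The Dirichlet problems arising as $\mu\to+\infty$ appear in
\cite{BGH,BBV,BFZ}. Division by $g(u)$ and the related change of variable are standard
(see \cite{BPT,BZ}), and upper solutions that blow up go back to Keller and Osserman
\cite{Ke,Os}. The link between action and average winding is known for area-preserving maps
of the disc \cite{GG}, and the Cauchy kernel is used for that purpose in \cite{Sh}.

\medskip

The count $2^{m}-1$ was proposed by G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GL}. For
Dirichlet problems with a large negative part it was established in \cite{GHZ,BGH,FZjde},
and for periodic problems in \cite{BBV,FZ}. Later work gives $3^{m}-1$ solutions for
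super-sublinear and logistic nonlinearities \cite{BFZ,BFS}, subharmonics under a mean value
condition \cite{BF}, and exact multiplicity for some Dirichlet problems \cite{FT}. For
$-u''=\lambda u+a(x)u^{p}$ with $\lambda\to-\infty$, see \cite{FLS,Sa}. To our knowledge,
all the earlier results giving $2^{m}-1$ solutions concern weights with finitely many nodal
regions.

The existence of one positive periodic solution under the condition
$\int_{0}^{T}a_{\mu}<0$, a question of Butler \cite{Bu}, is proved in \cite{FZade} for
finitely many intervals of positivity. One such interval suffices for a suitable
asymptotically linear $g$ \cite[Theorem~1.3]{FZade}. When $c=0$ and $g$ is a pure power,
one solution can also be found by constrained minimization, as in \cite{BCN}, with no
condition on the nodal set.

\medskip

The paper is organized as follows. Section~\ref{sec-2} fixes the notation and
Section~\ref{sec-3} contains two lemmas on the degree. The main theorems are stated and
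proved in Section~\ref{sec-4}. Section~\ref{sec-5} treats infinitely many solutions, the
mean value condition and the optimality of the hypothesis at zero. Section~\ref{sec-6}
deals with subharmonic and chaotic solutions. The lemma on plane arcs that we need is
proved in Appendix~\ref{app}.

\section{Setting and notation}\label{sec-2}

From now on $g$ satisfies $(g_{*})$, and $a$ is a locally integrable $T$-periodic function
with $a^{+}\not\equiv0$ and $a^{-}\not\equiv0$. We put
\[
\LL u:=u''+cu'=e^{-ct}(e^{ct}u')'.
\]
If $g_{0}<+\infty$, a non-negative solution of \eqref{eq-main} on $\R$ solves a linear
equation with locally integrable coefficients. Hence it is either identically zero or
everywhere positive.

Let $Z:=\supp a^{-}$ be the support of the measure $a^{-}(t)\,dt$. The connected components
of $\R\setminus Z$ are called \emph{gaps}. They are open intervals of length less than $T$.
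A \emph{hump} is a gap on which $a^{+}\not\equiv0$. A period may contain finitely many
humps, infinitely many, or none. For a hump $I$, let $\lambda_{1}(I)$ be the first
eigenvalue of
\[
\LL\varphi+\lambda a^{+}(t)\varphi=0,\qquad \varphi|_{\partial I}=0,
\]
and let $\varphi_{I}>0$ be an associated eigenfunction. We define
\[
\lambda_{*}:=\inf\{\lambda_{1}(I)\colon I\text{ is a hump}\},\qquad \inf\emptyset:=+\infty.
\]
Integrating from a maximum point of $\varphi_{I}$ gives
$\lambda_{1}(I)\,|I|\,e^{|c|T}\int_{0}^{T}a^{+}\ge1$. Therefore $\lambda_{*}>0$, and the
infimum is attained if there is a hump.

Let $I=\oi{\sigma,\tau}$ be a hump, $x\in I$, $h\in L^{1}(I)$, and let $\delta_{x}$ be the
Dirac mass at $x$. If $\LL u+h+\alpha\delta_{x}=0$ on $I$, two integrations by parts give
\begin{equation}\label{eq-green}
\int_{I}e^{ct}\varphi_{I}\,\bigl(h-\lambda_{1}(I)a^{+}u\bigr)\,dt+\alpha e^{cx}\varphi_{I}(x)
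=\bigl[e^{ct}u\,\varphi_{I}'\bigr]_{\sigma}^{\tau}.
\end{equation}

We call $x$ a \emph{positive point} of an integrable function $w$ if $x$ is a Lebesgue point
of $w$ and $w(x)>0$. At an endpoint of the domain this is meant in the one-sided sense.
Every interval on which $a^{+}\not\equiv0$ contains positive points of $a$ in its interior,
and these are positive points of $a_{\mu}$ for all $\mu$.

Finally, suppose that $(g_{**})$ holds. For $s\ge s_{0}$ we have $g'>0$, and $g/G^{\eta}$ is
non-decreasing. Thus
\[
F(s):=\int_{s}^{+\infty}\frac{d\xi}{g(\xi)}
\le\frac{G(s)^{2\eta}}{g(s)^{2}}\int_{s}^{+\infty}\frac{g(\xi)}{G(\xi)^{2\eta}}\,d\xi
=\frac{G(s)}{(2\eta-1)g(s)^{2}},
\]
and consequently
\begin{equation}\label{eq-kappa}
g'(s)F(s)\le\kappa:=\frac{\Theta}{2\eta-1},\qquad s\ge s_{0}.
\end{equation}
The function $F$ decreases to zero, and we set $F^{-1}(0):=+\infty$. If
$\LL u+w(t)g(u)=0$ and $u\ge s_{0}$ on an interval, then $v:=F(u)$ satisfies
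\begin{equation}\label{eq-v}
v'=-\frac{u'}{g(u)},\qquad \LL v=w(t)+g'(u)\,v'^{2}.
\end{equation}

\section{The abstract setting of the degree}\label{sec-3}

Fix integers $m,k\ge1$ and an increasing sequence $(x_{j})_{j\in\Z}$ with
$x_{j+m}=x_{j}+T$. The main theorems use $k=1$, and the other values of $k$ serve in
Section~\ref{sec-6}. We embed \eqref{eq-main} in the family
\begin{equation}\label{eq-aux}
\LL u+\bigl(\vartheta a^{+}(t)-\mu a^{-}(t)\bigr)g(u)+\sum_{j\in\Z}\alpha_{j}\delta_{x_{j}}=0,
\qquad \vartheta\in[0,1],\quad\alpha_{j}\ge0.
\end{equation}
A solution is a continuous function which solves the equation without the last term on each
$[x_{j},x_{j+1}]$ and satisfies $u'(x_{j}^{-})-u'(x_{j}^{+})=\alpha_{j}$.

Let $X$ be the space of continuous $kT$-periodic functions with the sup-norm. Under
$kT$-periodic conditions $1-\LL$ is invertible. Let $\Gamma_{j}\in X$ be its Green function
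with pole at $x_{j}$, and define the completely continuous maps
\[
\Phi_{\vartheta}(u):=(1-\LL)^{-1}\bigl(u^{+}+(\vartheta a^{+}-\mu a^{-})g(u^{+})\bigr),\qquad u\in X.
\]
A vector $\alpha\in(\R^{+})^{km}$ is identified with a $km$-periodic sequence. The solutions of
\begin{equation}\label{eq-fix}
u=\Phi_{\vartheta}(u)+\sum_{j=1}^{km}\alpha_{j}\Gamma_{j}
\end{equation}
are exactly the non-negative $kT$-periodic solutions of \eqref{eq-aux}. Indeed, near a
negative minimum of a solution of \eqref{eq-fix} the function $e^{ct}u'$ would be strictly
decreasing, which is impossible. We denote by $\Sigma$ the set of pairs
$(u,\alpha)\in X\times(\R^{+})^{km}$ solving \eqref{eq-fix} with $\vartheta=1$. It is closed,
and its closed bounded subsets are compact.

If $\Lambda$ is a compact and relatively open subset of the fixed point set of $\Phi_{1}$,
we write $\ind\Lambda$ for the Leray--Schauder degree of $Id-\Phi_{1}$ on a bounded open
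neighborhood of $\Lambda$ whose closure contains no other fixed point (see \cite{Nu}).

\begin{lemma}\label{lem-one}
Let $\Omega\subseteq X$ be open and bounded, with $0\in\Omega$. If no $\Phi_{\vartheta}$,
$\vartheta\in[0,1]$, has a fixed point on $\partial\Omega$, then
$\deg(Id-\Phi_{1},\Omega,0)=1$.
\end{lemma}

\begin{proof}
By homotopy we may replace $\Phi_{1}$ with $\Phi_{0}$. Let $u=s\Phi_{0}(u)$ with
$s\in[0,1]$. As above $u\ge0$, and $\LL u=(1-s)u+s\mu a^{-}g(u)\ge0$. Since $\LL u$ has mean
value zero, both sides vanish. So $u$ is constant, and the constant is zero. A second
homotopy therefore leads to the identity.
\end{proof}

The next lemma adapts the combinatorial argument of \cite[Lemma~B.1]{FZ} to an isolated part
of the solution set.

\begin{lemma}\label{lem-count}
Let $\mathcal{K}\subseteq\Sigma$ be compact and relatively open, and let
$U_{1},\dots,U_{km}$ be open subsets of $X$. Assume the following.
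\begin{itemize}
\item[$(A)$] If $(u,\alpha)\in\mathcal{K}$ and $\alpha_{j}=0$, then $u\notin\partial U_{j}$.
\item[$(B)$] For some $\Omega$ as in Lemma~\ref{lem-one}, the fixed points of $\Phi_{1}$ in
$\Omega$ are exactly the functions $u\in\bigcap_{j}U_{j}$ with $(u,0)\in\mathcal{K}$.
\end{itemize}
Then, for every $\mathcal{I}\subseteq\{1,\dots,km\}$, the set
\[
\Lambda^{\mathcal{I}}:=\bigl\{u\colon (u,0)\in\mathcal{K},\
u\notin\overline{U_{j}}\text{ for }j\in\mathcal{I},\
u\in U_{j}\text{ for }j\notin\mathcal{I}\bigr\}
\]
has index $(-1)^{\#\mathcal{I}}$. In particular it is nonempty.
\end{lemma}

\begin{proof}
By $(A)$, the sets $\Lambda^{\mathcal{I}}$ form a partition of
$\{u\colon(u,0)\in\mathcal{K}\}$ into compact and relatively open sets. By $(B)$,
$\ind\Lambda^{\emptyset}=1$. Let $i\in\mathcal{I}$, let $e_{i}$ be the $i$-th coordinate
vector, and consider
\[
\bigl\{(u,s)\colon (u,se_{i})\in\mathcal{K},\ u\in U_{j}\text{ for all }j\notin\mathcal{I}\bigr\}.
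\]
This set is relatively open among the solutions of $u=\Phi_{1}(u)+s\Gamma_{i}$, $s\ge0$, and
it is compact by $(A)$. By the generalized homotopy invariance, the index of its section at
$s$ does not depend on $s$. The section is empty for large $s$, and for $s=0$ it is
$\bigcup_{\mathcal{J}\subseteq\mathcal{I}}\Lambda^{\mathcal{J}}$. Hence
$\sum_{\mathcal{J}\subseteq\mathcal{I}}\ind\Lambda^{\mathcal{J}}=0$ for all
$\mathcal{I}\ne\emptyset$. The numbers $(-1)^{\#\mathcal{J}}$ obey the same relations, so the
claim follows by induction on $\#\mathcal{I}$.
\end{proof}

\section{The main multiplicity results}\label{sec-4}

The first theorem allows every sign-changing weight.

\begin{theorem}\label{th-A}
Let $g$ satisfy $(g_{*})$, $(g_{**})$ and $g_{0}<\lambda_{*}$. Let $a$ be a locally
integrable $T$-periodic function satisfying $(a_{m})$. Then there is $\mu^{*}>0$ such that,
whenever $\mu>\mu^{*}$, equation \eqref{eq-main} has at least $2^{m}-1$ positive
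$T$-periodic solutions.
\end{theorem}

The second one requires no regularity of $g$.

\begin{theorem}\label{th-B}
Let $g$ be continuous and satisfy $(g_{*})$ and $g_{0}<\lambda_{*}$. Suppose that $a$ has $m$
humps $I_{1},\dots,I_{m}$, distinct modulo $T$, with $\lambda_{1}(I_{j})<g_{\infty}$. Then
there is $\mu^{*}>0$ such that, whenever $\mu>\mu^{*}$, equation \eqref{eq-main} has at least
$2^{m}-1$ positive $T$-periodic solutions.
\end{theorem}

\begin{remark}
For the weights of \cite{FZ}, the humps are the interiors of the intervals of positivity, as
normalized there. So Theorem~\ref{th-B} contains \cite[Theorem~4.1]{FZ}. A continuous weight
satisfying $(a_{m})$ has at least $m$ humps modulo $T$, so the two theorems together give
Theorem~\ref{th-intro}. We leave open the case of a merely continuous $g$ and a weight
satisfying $(a_{m})$ with fewer than $m$ humps. Our $\mu^{*}$ is obtained by compactness and
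is not explicit.
$\hfill\lhd$
\end{remark}

\subsection{General strategy and proof of Theorem~\ref{th-A}}\label{sec-4.1}

We first state the tools and derive the theorems from them. The tools are proved in
Sections~\ref{sec-4.3}--\ref{sec-4.5}. Fix $r>0$ such that
\begin{equation}\label{eq-r}
\sup_{0<s\le r}\frac{g(s)}{s}<\lambda_{*},
\end{equation}
with $r\le s_{0}$ when $(g_{**})$ is assumed. The first two lemmas describe the limit
$\mu\to+\infty$ and do not use $(g_{**})$.

\begin{lemma}\label{lem-limit}
Let $u_{n}\ge0$ solve \eqref{eq-aux} on an open interval $J$, with parameters
$\vartheta_{n}$, $\alpha^{n}_{j}$ and $\mu_{n}\to+\infty$. Suppose that the $u_{n}$ and the
$\alpha_{j}^{n}$ are uniformly bounded. Then, along a subsequence,
$\vartheta_{n}\to\vartheta$, $\alpha_{j}^{n}\to\alpha_{j}$ and $u_{n}\to u$ locally uniformly
in $J$. The limit vanishes on $Z\cap J$ and solves
$\LL u+\vartheta a^{+}g(u)+\sum_{j}\alpha_{j}\delta_{x_{j}}=0$ on every gap whose closure
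lies in $J$.
\end{lemma}

\begin{lemma}\label{lem-dir}
Let $I$ be a gap, $x\in I$, $\vartheta\in[0,1]$, $\alpha\ge0$, and let $u\ge0$ solve
$\LL u+\vartheta a^{+}g(u)+\alpha\delta_{x}=0$ on $I$ with $u|_{\partial I}=0$.
\begin{itemize}
\item[$(i)$] If $\alpha=0$ and $u\le r$, then $u\equiv0$.
\item[$(ii)$] If $\vartheta=1$ and $I$ is a hump with $\lambda_{1}(I)<g_{\infty}$, then
$\|u\|_{\infty}+\alpha$ is bounded by a constant independent of $u$ and $\alpha$.
\end{itemize}
\end{lemma}

For the rest of this subsection we assume $(g_{**})$. Different parts of a period will be
separated by upper solutions of the form $F^{-1}(V)$. Given $\mu_{0}>0$, let $N$ be a compact
interval with endpoints in $Z$. A \emph{barrier} is a function $V\in W^{2,1}(N)$ whose zeros
form a nonempty finite subset of the interior of $N$, and such that
\begin{equation}\label{eq-barrier}
0\le V<\tfrac12F(s_{0}),\qquad V'^{2}\le256\,V,\qquad
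\LL V\ge a^{+}-\mu_{0}a^{-}+256\kappa+1.
\end{equation}

\begin{lemma}\label{lem-barrier}
Let $\gamma>0$, $\mu_{0}:=(256\kappa+16)/\gamma$, and let $\chi$ be the characteristic
function of $\{a>-\gamma\}$. Let $Y\subseteq\R$ be such that
\begin{equation}\label{eq-Y}
\lim_{h\to0^{+}}\frac1h\int_{y-h}^{y+h}(a^{+}+\chi)\,dt=0\quad\text{uniformly for }y\in Y.
\end{equation}
Then there is $\delta>0$ such that every nonempty finite set $Y'\subseteq Y$ of diameter at
most $\delta$ is the zero set of a barrier $V$. Its domain $N$ can be taken in any prescribed
neighborhood of $[\min Y',\max Y']$. Both $N$ and the values of $V$ outside this interval
depend on $Y'$ only through $\min Y'$ and $\max Y'$. Between two consecutive zeros at
distance $d$ one has $V\le d^{2}$.
\end{lemma}

\begin{lemma}\label{lem-touch}
Let $V$ be a barrier and $\mu\ge\mu_{0}$. Let $u$ solve \eqref{eq-aux}, with $\alpha=0$, near
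an interior point $t^{*}$ of $N$, and let $u(t^{*})>s_{0}$. Then $F(u)-V$ does not have a
non-negative local minimum at $t^{*}$.
\end{lemma}

The last tool takes the place of the a priori bound.

\begin{proposition}\label{prop-comp}
Assume $(g_{*})$ and $(g_{**})$. Let $J$ be a compact interval whose endpoints are positive
points of $w\in L^{1}(J)$. Let $\mathcal{P}\subseteq\mathcal{C}(J)$ be the set of
non-negative solutions of $\LL u+w(t)g(u)=0$ on $J$, with no boundary condition. Then every
bounded subset of $\mathcal{P}$ is contained in a compact and relatively open subset of
$\mathcal{P}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-A}]
We verify the hypotheses of Lemma~\ref{lem-count}, for an arbitrary $k$.

\step{Step 1. The sets $U_{j}$.}
Take $\gamma>0$ so small that $\{a\le-\gamma\}$ has positive measure in each interval
$\oi{t_{2j-1},t_{2j}}$ of $(a_{m})$. By Lebesgue's differentiation theorem, each of these
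intervals contains a point $y_{j}$ such that $Y=\{y_{j}\}$ satisfies \eqref{eq-Y}. Choose
also a positive point $x_{j}\in\oi{t_{2j-2},t_{2j-1}}$ of $a$. Applying
Lemma~\ref{lem-barrier} and extending by periodicity, we reach the following situation.
\begin{itemize}
\item[$(\star)$] \textit{There is a $T$-periodic family of barriers with pairwise disjoint
domains. Their zeros form an increasing sequence $(y_{j})_{j\in\Z}$ with $y_{j+m}=y_{j}+T$.
Each $\oi{y_{j-1},y_{j}}$ contains a positive point $x_{j}$ of $a$, and $x_{j+m}=x_{j}+T$.}
\end{itemize}
From here on we use only $(\star)$. Let $\mathcal{N}$ be the union of the interiors of the
domains, denote all the barriers by $V$, and put
\[
\beta:=F^{-1}(V)\ \text{ on }\mathcal{N},\qquad \beta:=r\ \text{ on }\R\setminus\mathcal{N}.
\]
Then $\beta>s_{0}\ge r$ on $\mathcal{N}$, the function $\beta$ is lower semicontinuous, and
$\beta=+\infty$ exactly at the points $y_{j}$. Define
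\[
Q_{j}:=[y_{j-1},y_{j}],\qquad U_{j}:=\{u\in X\colon u<\beta\text{ on }Q_{j}\}.
\]
Each $U_{j}$ is open and contains $0$. The functions in $\overline{U_{j}}$ satisfy
$u\le\beta$ on $Q_{j}$.

\step{Step 2. The choice of $\mu^{*}$.}
We claim that the following holds for all large $\mu$.
\begin{itemize}
\item[$(S_{j})$] \textit{If $u$ solves \eqref{eq-aux} on $Q_{j}$, with $\vartheta\in[0,1]$
and $\alpha_{j}=0$, and $0\le u\le\beta$ on $Q_{j}$, then $u<\beta$ on $Q_{j}$.}
\end{itemize}
A contact point of $u$ and $\beta$ is interior to $Q_{j}$. For $\mu\ge\mu_{0}$ it cannot lie
in $\mathcal{N}$, by Lemma~\ref{lem-touch}. This proves the claim if
$Q_{j}\subseteq\mathcal{N}$.

Otherwise $M_{j}:=Q_{j}\setminus\mathcal{N}$ is a compact interval with endpoints in $Z$, and
$\beta$ is bounded on an open interval $J$ with $M_{j}\subseteq J\subseteq Q_{j}$. Suppose
that contacts in $M_{j}$ occur for a sequence $\mu_{n}\to+\infty$. Lemma~\ref{lem-limit}
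gives a limit $u$ with $\max_{M_{j}}u=r$. Since $u$ vanishes on $Z\cap J$, the maximum is
attained in a gap contained in $M_{j}$. This contradicts Lemma~\ref{lem-dir}$(i)$.

By periodicity there is $\mu^{*}\ge\mu_{0}$, independent of $k$, such that $(S_{j})$ holds
for all $j$ and all $\mu>\mu^{*}$. We fix such a $\mu$.

\step{Step 3. The set $\Omega$.}
Let $u\le\beta$ be a fixed point of some $\Phi_{\vartheta}$. On the domain $N$ of a barrier,
the function $F(\max\{u,s_{0}\})-V$ is non-negative, and $u\le s_{0}$ on $\partial N$. By
Lemma~\ref{lem-touch}, this function attains its minimum at a point where $u\le s_{0}$. So
the minimum exceeds $F(s_{0})/2$. It follows that
\[
u\le R_{0}:=F^{-1}\bigl(F(s_{0})/2\bigr)\quad\text{on }\R.
\]
By this bound and $(S_{j})$, the set $\Omega:=B(0,R_{0}+1)\cap\bigcap_{j}U_{j}$ satisfies the
hypothesis of Lemma~\ref{lem-one}.

\step{Step 4. The set $\mathcal{K}$.}
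Apply Proposition~\ref{prop-comp} with $w=a_{\mu}$ and $J=[x_{j},x_{j+1}]$. It gives a
compact and relatively open set $\mathcal{K}_{j}$ of non-negative solutions on $J$ which
contains all those bounded by $R_{0}$. We take $\mathcal{K}_{j+m}$ to be the translate of
$\mathcal{K}_{j}$, and set
\[
\mathcal{K}:=\bigl\{(u,\alpha)\in\Sigma\colon u|_{[x_{j},x_{j+1}]}\in\mathcal{K}_{j}
\text{ for all }j\bigr\}.
\]
This set is closed and relatively open in $\Sigma$. By the equation, each $\mathcal{K}_{j}$
is bounded in $\mathcal{C}^{1}$, so the jumps $\alpha_{j}$ are bounded too. Hence
$\mathcal{K}$ is compact. Condition $(A)$ follows from $(S_{j})$, and condition $(B)$ from
Step~3.

For $k=1$, Lemma~\ref{lem-count} gives a solution in each of the $2^{m}-1$ disjoint sets
$\Lambda^{\mathcal{I}}$ with $\mathcal{I}\neq\emptyset$. These solutions are nontrivial,
hence positive.
\end{proof}

\subsection{Proof of Theorem~\ref{th-B}}\label{sec-4.2}

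List the given humps and their translates in increasing order as $(I_{j})_{j\in\Z}$. Choose
$x_{j}\in I_{j}$ with $x_{j+m}=x_{j}+T$. The closed set $M:=\R\setminus\bigcup_{j}I_{j}$ is
the union of $Z$ and of the remaining gaps. Let $R>r$ be strictly larger than the bounds of
Lemma~\ref{lem-dir}$(ii)$ for $I_{1},\dots,I_{m}$. We claim that there is $\mu^{*}$ such
that, for $\mu>\mu^{*}$, every solution $u\ge0$ of \eqref{eq-aux} on $\R$ has the following
properties.
\begin{itemize}
\item[$(P_{1})$] \textit{Let $\vartheta=1$. If $u\le R$ on $\R$, $u\le r$ on $M$ and
$\alpha_{j}\le R$ for all $j$, then all these inequalities are strict. Moreover
$\max_{\overline{I_{j}}}u\ne r$ whenever $\alpha_{j}=0$.}
\item[$(P_{2})$] \textit{Let $\alpha=0$. If $u\le r$ on $\R$, then $u<r$ on $\R$.}
\end{itemize}
If not, one of the forbidden equalities occurs for a sequence $\mu_{n}\to+\infty$. After
translations by multiples of $T$, it occurs at points of $[0,T]$ or for a fixed index $j$.
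The limit $(u,\alpha)$ given by Lemma~\ref{lem-limit} then satisfies the same equality.

In the case of $(P_{2})$ this is impossible, since $u\equiv0$ by Lemma~\ref{lem-dir}$(i)$.
In the case of $(P_{1})$, the same lemma shows that $u=0$ on $M$, and that $u=0$ on $I_{j}$
if $\alpha_{j}=0$ and $u\le r$ on $I_{j}$. Also, $u<R$ on each $I_{j}$ and $\alpha_{j}<R$ by
Lemma~\ref{lem-dir}$(ii)$. So every equality is excluded, and the claim holds.

For $\mu>\mu^{*}$ and any $k$, take $\Omega:=B(0,r)$ and
\begin{gather*}
U_{j}:=\{u\in X\colon u<r\text{ on }\overline{I_{j}}\},\\
\mathcal{K}:=\{(u,\alpha)\in\Sigma\colon u\le R\text{ on }\R,\ u\le r\text{ on }M,\
\alpha_{j}\le R\text{ for all }j\}.
\end{gather*}
The set $\mathcal{K}$ is compact. By $(P_{1})$ it is relatively open and $(A)$ holds.
Condition $(B)$ follows from $(P_{1})$ and $(P_{2})$. We conclude by Lemma~\ref{lem-count},
as before.
\qed

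\subsection{The limit problem}\label{sec-4.3}

\begin{proof}[Proof of Lemma~\ref{lem-limit}]
Let $u_{n}\le R$. There is a locally finite positive measure $\nu$ such that
$(e^{ct}u_{n}')'\ge-\nu$ for all $n$. Suppose that
$[\sigma-\varepsilon,\tau+\varepsilon]\subseteq J$. Then $u_{n}'\ge-R/\varepsilon$ at some
point of $\oi{\sigma-\varepsilon,\sigma}$, and $u_{n}'\le R/\varepsilon$ at some point of
$\oi{\tau,\tau+\varepsilon}$. Integrating forward from the first point and backward from the
second, we bound $|u_{n}'|$ on $[\sigma,\tau]$ uniformly in $n$. The Ascoli--Arzel\`a theorem
and a diagonal argument give the subsequence.

Test \eqref{eq-aux} with $\psi\in\mathcal{C}^{\infty}_{c}(J)$ and divide by $\mu_{n}$. In the
limit $\int a^{-}g(u)\psi=0$. By $(g_{*})$ and the continuity of $u$, we get $u=0$ on
$Z\cap J$. On a gap $a^{-}=0$ almost everywhere, so there we can pass to the limit in the
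equation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-dir}]
$(i)$ We have $a^{+}u=0$ almost everywhere on $I$. This is trivial if $I$ is not a hump.
Otherwise it follows from \eqref{eq-green}, because $\vartheta g(s)<\lambda_{1}(I)s$ for
$0<s\le r$. Hence $\LL u=0$, and so $u\equiv0$.

$(ii)$ Choose $\lambda>\lambda_{1}(I)$ and $C>0$ with $g(s)\ge\lambda s-C$ on $\R^{+}$. By
\eqref{eq-green},
\[
(\lambda-\lambda_{1}(I))\int_{I}e^{ct}\varphi_{I}a^{+}u\,dt+\alpha e^{cx}\varphi_{I}(x)
\le C\int_{I}e^{ct}\varphi_{I}a^{+}\,dt.
\]
The function $u$ is concave in the variable $\int_{0}^{t}e^{-c\xi}d\xi$. Therefore
$u(t)\ge c_{I}\|u\|_{\infty}\operatorname{dist}(t,\partial I)$, with $c_{I}>0$ independent of
$u$, and the bound follows.
\end{proof}

\subsection{The barriers}\label{sec-4.4}

\begin{proof}[Proof of Lemma~\ref{lem-barrier}]
Put $H:=256\kappa+16$ and $f:=1+a^{+}+H\chi$. Since $H\chi\ge H-\mu_{0}a^{-}$, the last
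condition in \eqref{eq-barrier} holds as soon as $\LL V\ge f-16$.

For $y\in Y$ let $V_{y}$ solve $\LL V_{y}=f$ with $V_{y}(y)=V_{y}'(y)=0$. Then
$V_{y}'(t)=\int_{y}^{t}e^{c(\xi-t)}f(\xi)\,d\xi$. By \eqref{eq-Y}, $V_{y}'(t)/(t-y)\to1$ as
$t\to y$, uniformly in $y$. So there is $\delta>0$, with $\delta^{2}<F(s_{0})/2$, such that
for $0<|t-y|\le\delta$
\[
\frac12\le\frac{V_{y}'(t)}{t-y}\le2,\qquad
\frac{(t-y)^{2}}{4}\le V_{y}(t)\le(t-y)^{2},\qquad V_{y}'^{2}\le16V_{y}.
\]
By \eqref{eq-Y}, the set $Z$ accumulates at each point of $Y$ from both sides. We can
therefore choose the endpoints of $N$ in $Z$, to the left of $\min Y'$ and to the right of
$\max Y'$, at distances less than $\delta$ and as small as we like. On these two outer parts
of $N$ we set $V:=V_{\min Y'}$ and $V:=V_{\max Y'}$, respectively. There \eqref{eq-barrier}
holds.

Between consecutive points $p<q$ of $Y'$, with $d:=q-p$, we set $V:=8V_{p}V_{q}/d^{2}$. On
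$[p,q]$ we have
\[
\frac{d^{2}}{8}\le V_{p}+V_{q}\le d^{2},\qquad |V_{p}'V_{q}'|\le d^{2},\qquad
V_{p}V_{q}\le\frac{d^{4}}{16}.
\]
Hence $V\le d^{2}/2$ and
\begin{align*}
\LL V&=\frac{8}{d^{2}}\bigl(f\,(V_{p}+V_{q})+2V_{p}'V_{q}'\bigr)\ge f-16,\\
V'^{2}&\le\frac{128}{d^{4}}\bigl(V_{p}'^{2}V_{q}^{2}+V_{p}^{2}V_{q}'^{2}\bigr)
\le\frac{2048}{d^{4}}V_{p}V_{q}(V_{p}+V_{q})\le256\,V.
\end{align*}
All the pieces satisfy $V=V'=0$ at the points of $Y'$, so $V\in W^{2,1}(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-touch}]
Suppose the contrary and put $v:=F(u)$. At $t^{*}$ we have $v'=V'$ and $V\le v$. By
\eqref{eq-barrier} and \eqref{eq-kappa}, at that point
$g'(u)v'^{2}\le256\,g'(u)F(u)\le256\kappa$. By continuity,
$g'(u)v'^{2}\le256\kappa+1/2$ near $t^{*}$. Then \eqref{eq-v} and \eqref{eq-barrier} give
$\LL(v-V)\le-1/2$ almost everywhere near $t^{*}$. This is incompatible with a local minimum.
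\end{proof}

\subsection{Boundedness of the components}\label{sec-4.5}

We now prove Proposition~\ref{prop-comp}. The new time $\int_{0}^{t}e^{-c\xi}d\xi$ removes
the term $cu'$ and multiplies $w$ by $e^{2ct}$. Positive points are preserved. We may
therefore consider
\begin{equation}\label{eq-c0}
u''+w(t)g(u)=0\quad\text{on }J=[0,\ell].
\end{equation}
We extend $g$ and $G$ by zero to the negative half-line. Let $\mathcal{S}$ be the set of
solutions of \eqref{eq-c0} defined on the whole of $J$. On $\mathcal{S}$ the topologies of
$\mathcal{C}(J)$ and $\mathcal{C}^{1}(J)$ coincide, and closed bounded subsets are compact.
Define
\[
P_{0}u:=u(0)+iu'(0),\qquad P_{\ell}u:=u(\ell)+iu'(\ell).
\]
Since $g$ is locally Lipschitz, each of these maps is a homeomorphism of $\mathcal{S}$ onto
an open subset of $\mathbb{C}$, and its inverse is locally Lipschitz with values in
$\mathcal{C}^{1}(J)$. We work in the set
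\[
\mathcal{W}:=\{u\in\mathcal{S}\colon u(0)\ge-1,\ u(\ell)\ge-1\}.
\]
A solution is affine where it is negative, so $u\ge-1$ on $J$ for all $u\in\mathcal{W}$. The
letter $C$ and the symbol $O(1)$ refer to constants depending only on $w$, $g$ and $\ell$.

\step{Step 1. The sets $P_{0}(\mathcal{W})$ and $P_{\ell}(\mathcal{W})$ lie in a disc
$\{|z|\le\varrho\}$.}
By symmetry we consider only $P_{0}$. It is enough to bound $\mathcal{W}$ uniformly on a
right neighborhood of $0$, because the equation then bounds $u'(0)$. Suppose instead that
$u_{n}\in\mathcal{W}$, $\tau_{n}\to0$ and $u_{n}(\tau_{n})\to+\infty$.

Multiplying $g$ and dividing $w$ by the same constant, we may assume $w(0)=1$. Choose
$0<\delta\le\ell/2$ and then $s_{1}\ge s_{0}$ such that
\[
e(t):=\int_{0}^{t}w(\xi)\,d\xi-t\quad\text{satisfies}\quad |e(t)|\le\frac{t}{16}
\ \text{ on }[0,\delta],\qquad F(s_{1})<\frac{\delta^{2}}{16}.
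\]
If $u\in\mathcal{W}$, $t\le\delta$ and $u(t)=s_{1}$, then
\begin{equation}\label{eq-slope}
u'(t)\ge-\|w\|_{L^{1}}\max_{[0,s_{1}]}g-\frac{2(s_{1}+1)}{\ell}.
\end{equation}
Otherwise $u'<-2(s_{1}+1)/\ell$ on $[t,\ell]$, which gives $u(\ell)<-1$.

For large $n$, let $[\tau_{n},\omega_{n}]$ be the largest subinterval of $[\tau_{n},\delta]$
starting at $\tau_{n}$ on which $u_{n}\ge s_{1}$. On it define $v_{n}:=F(u_{n})$ and
$z_{n}:=v_{n}'-e$. By \eqref{eq-v},
\[
z_{n}'=1+g'(u_{n})v_{n}'^{2}\ge1.
\]
Let $\sigma_{n}$ be the first point of $[\tau_{n},\omega_{n}]$ at which $z_{n}(t)\ge t/4$,
with $\sigma_{n}:=\omega_{n}$ if there is none. If $\sigma_{n}>\tau_{n}$, then
$z_{n}(\sigma_{n})\le\sigma_{n}/4$, so that
$v_{n}'(t)\le\frac{17}{16}t-\frac34\sigma_{n}$ on $[\tau_{n},\sigma_{n}]$. An integration
gives
\[
v_{n}(\sigma_{n})+\tfrac{7}{32}\sigma_{n}^{2}\le v_{n}(\tau_{n})+\delta\tau_{n}.
\]
Thus, whether $\sigma_{n}>\tau_{n}$ or $\sigma_{n}=\tau_{n}$, we have $\sigma_{n}\to0$ and
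$v_{n}(\sigma_{n})\to0$. Since either $\omega_{n}=\delta$ or $u_{n}(\omega_{n})=s_{1}$, it
follows that $\sigma_{n}<\omega_{n}$ for large $n$. On $[\sigma_{n},\omega_{n}]$ we then have
$z_{n}(t)\ge t/4$, and therefore
\begin{equation}\label{eq-z}
\tfrac{3}{16}t\le\tfrac34z_{n}\le v_{n}'\le\tfrac54z_{n}.
\end{equation}
In particular $F(s_{1})\ge v_{n}(\omega_{n})\ge\frac{3}{32}(\omega_{n}^{2}-\sigma_{n}^{2})$.
So $\omega_{n}<\delta$ and $u_{n}(\omega_{n})=s_{1}$ for large $n$. By \eqref{eq-slope} and
\eqref{eq-z}, $z_{n}(\omega_{n})\le C$. Moreover, on $[\sigma_{n},\omega_{n}]$,
\[
(z_{n}^{2})'\ge2z_{n}\ge v_{n}',\qquad
\bigl(z_{n}\,g(u_{n})^{3/4}\bigr)'
=g(u_{n})^{3/4}\Bigl(1+g'(u_{n})v_{n}'\bigl(v_{n}'-\tfrac34z_{n}\bigr)\Bigr)\ge0.
\]
Fix $s>s_{1}$. For large $n$ there is $t\in\oi{\sigma_{n},\omega_{n}}$ with $u_{n}(t)=s$, and
the last two inequalities give
\[
\bigl(F(s)-v_{n}(\sigma_{n})\bigr)g(s)^{3/2}\le z_{n}(t)^{2}g(s)^{3/2}
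\le z_{n}(\omega_{n})^{2}g(s_{1})^{3/2}\le C.
\]
Letting $n\to\infty$, we obtain $Fg^{3/2}\le C$ on $\oi{s_{1},+\infty}$. Hence
$(F^{1/3})'=-1/(3gF^{2/3})$ stays below a negative constant on a half-line. This contradicts
$F>0$.

\step{Step 2. The action.}
For $u\in\mathcal{W}$ put
\[
E(u):=1+\int_{J}u'^{2}\,dt,\qquad
\mathcal{A}(u):=\int_{J}\Bigl(\frac{u'^{2}}{2}-wG(u)\Bigr)dt-\frac12\bigl[uu'\bigr]_{0}^{\ell}.
\]
We claim that
\begin{equation}\label{eq-action}
C^{-1}E(u)-C\le\mathcal{A}(u)\le CE(u),\qquad u\in\mathcal{W}.
\end{equation}
Let $h$ be a fixed piecewise $\mathcal{C}^{1}$ Lipschitz function. Multiplying \eqref{eq-c0}
by $h(u)$ and using Step~1 for the boundary terms, we get
\[
\int_{J}w\,g(u)h(u)\,dt=\int_{J}h'(u)u'^{2}\,dt+O(1).
\]
The choice $h(s)=(s_{0}-s)^{+}$ gives $\int_{\{u\le s_{0}\}}u'^{2}=O(1)$. Next take
$h(s)=(G/g)(\max\{s,s_{0}\})$. Then $gh-G$ is bounded, and $h'=1-Gg'/g^{2}$ for $s>s_{0}$.
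Therefore
\[
\mathcal{A}(u)=\int_{\{u>s_{0}\}}\Bigl(\frac{G(u)g'(u)}{g(u)^{2}}-\frac12\Bigr)u'^{2}\,dt+O(1),
\]
and \eqref{eq-action} follows from $(g_{**})$.

Now let $s\mapsto u_{s}\in\mathcal{W}$, $s\in[0,1]$, be a Lipschitz path in
$\mathcal{C}^{1}(J)$. Since $u_{s}$ solves \eqref{eq-c0}, the increment between $s$ and $s'$
of the integral in $\mathcal{A}$ is $[u_{s}'(u_{s'}-u_{s})]_{0}^{\ell}$, up to an error of
order $|s'-s|^{2}$. So, for almost every $s$,
\[
\frac{d}{ds}\mathcal{A}(u_{s})
=\frac12\bigl[u_{s}'\,\partial_{s}u_{s}-u_{s}\,\partial_{s}u_{s}'\bigr]_{0}^{\ell}.
\]
Write $\ar(\zeta):=\frac12\operatorname{Im}\int\bar\zeta\,d\zeta$ for the signed area swept
by a Lipschitz path $\zeta$ in $\mathbb{C}$. We have shown that
\begin{equation}\label{eq-area}
\mathcal{A}(u_{1})-\mathcal{A}(u_{0})=\ar(s\mapsto P_{0}u_{s})-\ar(s\mapsto P_{\ell}u_{s}).
\end{equation}

\step{Step 3. If $u,\tilde u\in\mathcal{W}$ are distinct, then $u-\tilde u$ has at most
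$C(E(u)+E(\tilde u))^{1/2}$ zeros.}
The zeros are simple, by uniqueness for the Cauchy problem. Let $I$ be the interval between
two consecutive zeros and set
\[
\varepsilon_{I}:=|I|\int_{I}\bigl(|w|+u'^{2}+\tilde u'^{2}\bigr)dt.
\]
It suffices to prove that $\varepsilon_{I}\ge C^{-1}$, because the Cauchy--Schwarz inequality
gives
\[
\sum_{I}\sqrt{\varepsilon_{I}}\le\Bigl(\ell\int_{J}\bigl(|w|+u'^{2}+\tilde u'^{2}\bigr)dt\Bigr)^{1/2}.
\]
We use an elementary fact. If $d\not\equiv0$ vanishes on $\partial I$ and
$|d''|\le p(t)|d'|+q(t)|d|$ with $p,q\ge0$, then
\begin{equation}\label{eq-vp}
1\le\int_{I}p\,dt+|I|\int_{I}q\,dt.
\end{equation}
Indeed, $\|d'\|_{\infty}\le\int_{I}|d''|$ and $\|d\|_{\infty}\le|I|\,\|d'\|_{\infty}$.

We may assume $\varepsilon_{I}\le1$. Then on $I$ both $u$ and $\tilde u$ take values in
$[b-1,b+1]$, where $b$ is their common value at the left endpoint. If $b\le s_{0}+1$, we
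apply \eqref{eq-vp} to $d=u-\tilde u$, with $p=0$ and $q=C|w|$. This gives
$1\le C\varepsilon_{I}$.

If $b>s_{0}+1$, put $v=F(u)$, $\tilde v=F(\tilde u)$ and $d=v-\tilde v$. When we subtract the
two equations \eqref{eq-v}, the weight cancels:
\[
d''=g'(u)(v'+\tilde v')\,d'+\bigl(g'(u)-g'(\tilde u)\bigr)\tilde v'^{2}.
\]
By $(g_{**})$, on $[b-1,b+1]$ we have $e^{-\Theta}\le g/g(b)\le e^{\Theta}$ and
$|g'|+|g''|\le Cg(b)$. Hence
\[
|v'|\le\frac{C|u'|}{g(b)},\qquad |\tilde v'|\le\frac{C|\tilde u'|}{g(b)},\qquad
|u-\tilde u|\le Cg(b)|d|.
\]
So \eqref{eq-vp} applies with $p=C(|u'|+|\tilde u'|)$ and $q=C\tilde u'^{2}$. It gives
$1\le C(\sqrt{\varepsilon_{I}}+\varepsilon_{I})$, as required.

\step{Step 4. Straight paths.}
Call a path $(u_{s})_{0\le s\le\bar s}$ in $\mathcal{W}$ \emph{straight} if
$P_{0}u_{s}=P_{0}u_{0}+is$ for all $s$, or if the same holds with $P_{\ell}$. We claim that
on a straight path
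\begin{equation}\label{eq-straight}
E^{*}:=\max_{s}E(u_{s})\le C\min_{s}E(u_{s}).
\end{equation}
By symmetry we treat the first case. For $s<s'$ put $d:=u_{s'}-u_{s}$. The number
$d(t)+id'(t)$ never vanishes. So it has an argument which is continuous in $(s,s',t)$ and
equals $\pi/2$ at $t=0$. This argument changes by at most $\pi$ on each $t$-interval where
$d$ does not change sign. By Step~3, its value at $t=\ell$ is at most $C\sqrt{E^{*}}$ in
modulus. That value is a continuous argument of $P_{\ell}u_{s'}-P_{\ell}u_{s}$.

By Step~1 and Lemma~\ref{lem-arc}$(i)$, for every subpath both areas in \eqref{eq-area} are
at most $C\sqrt{E^{*}}$ in modulus. Thus the oscillation of $\mathcal{A}$ along the path is
at most $C\sqrt{E^{*}}$. By \eqref{eq-action},
\[
C^{-1}E^{*}-C\le C\min_{s}E(u_{s})+C\sqrt{E^{*}}.
\]
Since $E\ge1$, this yields \eqref{eq-straight}.

\step{Step 5. Every $u\in\mathcal{W}$ is joined, by a Lipschitz path in $\mathcal{W}$, to
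some $u^{\sharp}$ with}
\begin{equation}\label{eq-corner}
u^{\sharp}(0)=u^{\sharp}(\ell)=-1,\qquad C^{-1}E(u)\le E(u^{\sharp})\le CE(u).
\end{equation}
Let $u_{s}$ be the solution with initial datum $P_{0}u+is$. Let $\bar s$ be the supremum of
the numbers $s\ge0$ such that $u_{s'}\in\mathcal{W}$ for all $s'\in[0,s]$. It is finite by
Step~1. By \eqref{eq-straight}, the functions $u_{s}$ with $s<\bar s$ are uniformly bounded,
so $u_{\bar s}\in\mathcal{W}$. Moreover $u_{\bar s}(\ell)=-1$, since otherwise the path could
be continued.

Starting from $u_{\bar s}$, repeat the construction with $P_{\ell}$ in place of $P_{0}$. The
value at $\ell$ stays equal to $-1$, and the path ends at a solution $u^{\sharp}$ with
$u^{\sharp}(0)=-1$. Two applications of \eqref{eq-straight} give \eqref{eq-corner}.

\step{Step 6. Conclusion.}
The set $\mathcal{D}:=\{u\in\mathcal{S}\colon u(0)>-1,\ u(\ell)>-1\}$ contains $\mathcal{P}$,
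and $P_{0}$ maps it onto an open subset of the plane. Its connected components are therefore
open, and two elements $u,\tilde u$ of one component are joined by a Lipschitz path in
$\mathcal{D}$. By Step~5, $u^{\sharp}$ and $\tilde u^{\sharp}$ are joined by a Lipschitz path
in $\mathcal{W}$.

If $u^{\sharp}\neq\tilde u^{\sharp}$, we may take this path injective. It is enough to choose,
in the compact trace of its image under $P_{0}$, a shortest path with the same endpoints,
parametrized with constant speed. The images of the new path under $P_{0}$ and $P_{\ell}$ are
injective Lipschitz paths in the half-plane $\{\operatorname{Re}z\ge-1\}$, with endpoints on
its boundary. By \eqref{eq-area} and Lemma~\ref{lem-arc}$(ii)$,
\[
|\mathcal{A}(u^{\sharp})-\mathcal{A}(\tilde u^{\sharp})|\le4\pi\varrho^{2}.
\]
Together with \eqref{eq-action} and \eqref{eq-corner}, this gives $E(\tilde u)\le CE(u)$. In
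view of Step~1, \emph{every component of $\mathcal{D}$ is bounded in $\mathcal{C}(J)$}.

The intersections of these components with the closed set $\mathcal{P}$ form a partition of
$\mathcal{P}$ into relatively open sets. Each of them is thus closed and bounded, hence
compact. A bounded subset of $\mathcal{P}$ has compact closure, so it is covered by finitely
many of them. This proves Proposition~\ref{prop-comp}.
\qed

\section{Related results}\label{sec-5}

When the two signs of the weight are sufficiently mixed, $\mu^{*}$ can be chosen
independently of $m$.

\begin{theorem}\label{th-infinite}
Let $g$ satisfy $(g_{*})$, $(g_{**})$ and $g_{0}<\lambda_{*}$. Suppose that
$\{a<0\}\cap\supp a^{+}$ has positive measure. Then there is $\mu^{*}>0$ such that, for each
$\mu>\mu^{*}$, equation \eqref{eq-main} has a sequence of positive $T$-periodic solutions
with $\|u_{n}\|_{\infty}\to+\infty$.
\end{theorem}

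\begin{proof}
Choose $\gamma>0$ such that $\{a\le-\gamma\}\cap\supp a^{+}$ has positive measure. By the
theorems of Lebesgue and Egorov, this set has a subset $Y$ of positive measure satisfying
\eqref{eq-Y}. We may assume that the diameter of $Y$ is less than $T$ and less than the
number $\delta$ of Lemma~\ref{lem-barrier}. Fix $y<y'<y''$ in $Y$ such that $Y\cap[y,y']$ is
infinite.

Given $m\ge2$, choose $y=y_{0}<y_{1}<\dots<y_{m-1}=y'$ in $Y$, with a further point of $Y$
between any two of them, and put $y_{m}:=y+T$. Each interval $\oi{y_{j-1},y_{j}}$,
$j=1,\dots,m$, meets $\supp a^{+}$, so it contains a positive point of $a$.
Lemma~\ref{lem-barrier} gives a barrier with zeros $y_{0},\dots,y_{m-1}$, whose domain is
shorter than $T$ and does not depend on $m$. Its translates satisfy $(\star)$.

For $j=1,\dots,m-1$ we have $Q_{j}\subseteq\mathcal{N}$, so $(S_{j})$ holds for all
$\mu\ge\mu_{0}$. Property $(S_{m})$ involves only the restriction of $\beta$ to $[y',y+T]$,
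which does not depend on $m$. Hence the proof of Theorem~\ref{th-A} works with one $\mu^{*}$
for all $m$.

Some $Q_{j}$ with $1\le j\le m-1$ has length $d\le T/(m-1)$. A solution in $\Lambda^{\{j\}}$
exceeds $\beta\ge F^{-1}(d^{2})$ at some point of $Q_{j}$. It remains to let $m\to\infty$.
\end{proof}

\begin{remark}
For a given interval $I$, the $T$-periodic weights with $\int_{I}a^{+}>0$ and
$\int_{I}a^{-}>0$ form an open and dense set in the $L^{1}$-norm. Hence
$\supp a^{+}=\supp a^{-}=\R$ for a residual set of weights. These weights have no humps, so
$\lambda_{*}=+\infty$. Theorem~\ref{th-infinite} applies to them for every $g$ satisfying
$(g_{*})$ and $(g_{**})$.
$\hfill\lhd$
\end{remark}

Proposition~\ref{prop-comp} also removes the hypothesis on the nodal set from the existence
theorem of \cite{FZade}, for nonlinearities satisfying $(g_{**})$. The treatment of small
solutions below is in the spirit of that paper.

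\begin{theorem}\label{th-mean}
Let $g\in\mathcal{C}^{1}(\R^{+})$ satisfy $(g_{*})$, $(g_{**})$ and $g'(0)=0$. If
$\int_{0}^{T}a_{\mu}\,dt<0$, then \eqref{eq-main} has a positive $T$-periodic solution. When
$g'>0$ on $\oi{0,+\infty}$, this condition is also necessary.
\end{theorem}

\begin{proof}
Take $m=k=1$. A nontrivial fixed point $u$ of $\Phi_{\vartheta}$ is positive and
non-constant. Dividing its equation by $g(u)$ and integrating, we obtain
\begin{equation}\label{eq-mean}
\int_{0}^{T}g'(u)\Bigl(\frac{u'}{g(u)}\Bigr)^{2}dt
=-\int_{0}^{T}(\vartheta a^{+}-\mu a^{-})\,dt\ge-\int_{0}^{T}a_{\mu}\,dt,
\end{equation}
with equality if $\vartheta=1$. This proves the necessity.

Now let $\|u\|_{\infty}=\rho$, and put $\varepsilon:=\max_{[0,\rho]}|g'|$,
$\bar g:=\max_{t}g(u(t))$ and $C:=e^{|c|T}\int_{0}^{T}|a_{\mu}|$. Since $u'$ vanishes
somewhere, $|u'|\le C\bar g$. Hence $g(u)\ge(1-\varepsilon CT)\bar g\ge\bar g/2$ if $\rho$ is
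small. The left-hand side of \eqref{eq-mean} is then at most $4C^{2}T\varepsilon$, which is a
contradiction for small $\rho$. So $\Omega:=B(0,\rho)$ satisfies the hypothesis of
Lemma~\ref{lem-one}.

Let $x_{1}$ be a positive point of $a$ and let $U_{1}:=\Omega$. Define $\mathcal{K}$ as in
Step~4 of the proof of Theorem~\ref{th-A}, with $\rho$ in place of $R_{0}$. Conditions $(A)$
and $(B)$ hold, and Lemma~\ref{lem-count} gives $\Lambda^{\{1\}}\ne\emptyset$.
\end{proof}

Finally, the hypothesis $g_{0}<\lambda_{*}$ cannot be weakened to $g_{0}\le\lambda_{*}$, for
any weight that has a hump. Indeed, the next result applies to $g(s)=\lambda_{*}s+s^{2}$,
which satisfies all the other conditions on $g$ in Theorems~\ref{th-A} and~\ref{th-B}.

\begin{proposition}\label{prop-sharp}
If $\lambda_{*}<+\infty$ and $g(s)>\lambda_{*}s$ for all $s>0$, then \eqref{eq-main} has no
positive solution on $\R$, for any $\mu>0$.
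\end{proposition}

\begin{proof}
Let $u$ be such a solution and let $I$ be a hump with $\lambda_{1}(I)=\lambda_{*}$. In
\eqref{eq-green}, with $h=a^{+}g(u)$ and $\alpha=0$, the left-hand side is positive and the
right-hand side is not.
\end{proof}

\section{Subharmonic solutions and complex dynamics}\label{sec-6}

The constants in Section~\ref{sec-4} do not depend on $k$, so the symbolic dynamics of
\cite[Section~6]{FZ} extends to our weights. In the setting of Theorem~\ref{th-A}, let
$Q_{j}$ and $\beta$ be as in its proof. In that of Theorem~\ref{th-B}, put
$Q_{j}:=\overline{I_{j}}$ and $\beta:=r$.

\begin{theorem}\label{th-chaos}
Assume the hypotheses of Theorem~\ref{th-A} or of Theorem~\ref{th-B}, and let $\mu>\mu^{*}$.
For every nonzero sequence $(\epsilon_{j})\in\{0,1\}^{\Z}$, equation \eqref{eq-main} has a
positive solution $u$ on $\R$ such that
\[
u<\beta\ \text{ on }Q_{j}\quad\Longleftrightarrow\quad\epsilon_{j}=0.
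\]
These solutions are uniformly bounded. If the sequence is $km$-periodic, then $u$ can be
chosen $kT$-periodic. In particular, there are positive subharmonic solutions of every order.
\end{theorem}

\begin{proof}
For periodic sequences we apply Lemma~\ref{lem-count}, whose hypotheses were verified for
every $k$. The resulting solutions are bounded independently of $k$, through the sets
$\mathcal{K}_{1},\dots,\mathcal{K}_{m}$ in the first setting and by $R$ in the second.

Given an arbitrary sequence, approximate it by periodic ones which agree with it on larger
and larger blocks. By the equation, a subsequence of the corresponding solutions converges in
$\mathcal{C}^{1}_{\rm loc}(\R)$ to a solution $u\ge0$ with the same bound. If
$\epsilon_{j}=1$, the open condition ``$u<\beta$ on $Q_{j}$'' still fails in the limit. So
$u$ is nontrivial, hence positive. If $\epsilon_{j}=0$, then $u\le\beta$ on $Q_{j}$, and the
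inequality is strict by $(S_{j})$ or by $(P_{1})$.

Finally, take $\epsilon_{j}=1$ exactly for $j\in km\Z$. The associated $kT$-periodic solution
is not $lT$-periodic for any $l=1,\dots,k-1$.
\end{proof}

\appendix
\section{A lemma on plane arcs}\label{app}

A simple arc in a disc can sweep a large area only by spiralling. The following lemma
contains the two forms of this fact used in Section~\ref{sec-4.5}.

\begin{lemma}\label{lem-arc}
Let $\zeta\colon[0,1]\to B:=\{z\in\mathbb{C}\colon|z|\le\varrho\}$ be injective and Lipschitz
continuous.
\begin{itemize}
\item[$(i)$] If $\zeta(s')-\zeta(s)$, for $0\le s<s'\le1$, has a continuous argument with
oscillation at most $L$, then $|\ar(\zeta)|\le(L+2\pi)\varrho^{2}$.
\item[$(ii)$] If $\zeta$ lies in a closed half-plane and its endpoints are on the boundary
line, then $|\ar(\zeta)|\le2\pi\varrho^{2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace of $\zeta$ has plane measure zero. For $q$ outside it, let
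\[
\psi(q):=\operatorname{Im}\int\frac{d\zeta}{\zeta-q}
\]
be the increment of the argument of $\zeta(s)-q$. For $z\in B$ one has
$\iint_{B}(z-q)^{-1}\,dA(q)=\pi\bar z$, as is seen by integrating first over the circles
$|q|=\text{const}$. By Fubini's theorem $\iint_{B}\psi\,dA=2\pi\ar(\zeta)$. Hence
\[
|\ar(\zeta)|\le\tfrac12\varrho^{2}\,\|\psi\|_{L^{\infty}(B)}.
\]

$(i)$ Let $\zeta(s_{*})$ be a point of the trace nearest to $q$. For $s\ne s_{*}$, the point
$\zeta(s)$ is not on the segment from $q$ to $\zeta(s_{*})$. So the quotient
$(\zeta(s)-q)/(\zeta(s)-\zeta(s_{*}))$ is not a non-positive real number, and it has a
continuous argument with values in $\oi{-\pi,\pi}$. Therefore, on each of the intervals
$\mathopen{[}0,s_{*}\mathclose{[}$ and $\mathopen{]}s_{*},1]$, the argument of $\zeta(s)-q$
has oscillation at most $L+2\pi$. Thus $|\psi(q)|\le2(L+2\pi)$.

$(ii)$ Join the endpoints of $\zeta$ by two segments meeting in the complementary open
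half-plane. This produces a Jordan curve, whose winding number about any point outside its
trace is $0$ or $\pm1$. Each segment contributes at most $\pi$ to the increment of the
argument. Thus $|\psi|\le4\pi$ almost everywhere.
\end{proof}

\end{document}
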